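\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{mathtools, amsthm, amssymb}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiterX{\inp}[2]{\langle}{\rangle}{#1, #2}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Prob}{P}
\DeclareMathOperator{\Exp}{E}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\erm}{\hat{w}_{p}}
\newcommand{\opt}{w_{p}^{*}}
\newcommand{\lp}{\ell_{p}}

\title{A Short Proof of the Optimal Excess Risk Bounds\\ for $p$-Norm Linear Regression}
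\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the bounds of El Hanchi and Erdogdu on the excess risk of empirical risk minimization in $p$-norm linear regression, $p \in (1, \infty)$. A single comparison of volumes bounds the curvature of the empirical risk from below for all $p$. It replaces both the PAC-Bayesian eigenvalue bound behind the original proof and the truncations that proof needs for $p \in (1, 2)$. We recover the bounds with smaller constants. For $p \in (1, 2)$, we also remove a moment assumption and a dimension-dependent factor in the lower order term.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Least squares attains its asymptotic rate of convergence, up to a constant, from a number of samples proportional to the dimension, and it does so under fourth moment assumptions alone \cite{Oli16, LM16}. El Hanchi and Erdogdu \cite{EE23} extended this guarantee, up to a lower order term, to every loss $t \mapsto \abs{t}^{p}$ with $p \in (1, \infty)$. The purpose of this paper is to give an elementary proof of their result.

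The setting is as follows. We observe $n$ independent copies $(X_i, Y_i)_{i=1}^{n}$ of a random pair $(X, Y) \in \R^{d} \times \R$. For the loss $\lp(t) \defeq \abs{t}^{p}/[p(p-1)]$, the risk and the empirical risk of $w \in \R^{d}$ are
\begin{align*}
    R_{p}(w) &\defeq \Exp[\lp(\inp{w}{X} - Y)], & R_{p,n}(w) &\defeq \frac{1}{n} \sum_{i=1}^{n} \lp(\inp{w}{X_i} - Y_i).
\end{align*}
Let $\opt$ minimize $R_p$, and let $\erm$ be any minimizer of $R_{p,n}$. We want to bound the excess risk $R_p(\erm) - R_p(\opt)$ of empirical risk minimization (ERM) with high probability.

The hard part is to show that $R_{p,n}$ curves upward around $\opt$ in all directions at once. In one fixed direction, this is a lower tail bound for a sum of nonnegative random variables, which is easy. The usual passage to all directions through a net requires an upper bound on the largest eigenvalue of the empirical Hessian, and fourth moments do not give a good enough one.

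The proof in \cite{EE23} gets around this by appealing to Oliveira's theorem on the smallest eigenvalue of a sample covariance matrix \cite{Oli16}, which in turn combines a PAC-Bayesian inequality, Gaussian smoothing, a truncation, and Bennett's inequality. Related eigenvalue bounds follow from the barrier method \cite{SV13, Yas14} or from empirical process theory \cite{KM15}. These results concern quadratic forms, while for $p < 2$ the loss has no quadratic lower bound. In that case, \cite{EE23} passes to an auxiliary function $\gamma_p$ from the optimization literature \cite{BCLL18, AKPS19}, and extracts a quadratic form from it by truncating the covariates from above and the residuals from below, at levels chosen to balance two tail probabilities. We know of no other proof. The later work \cite{EME24} obtains a better dependence on the confidence level for $p \geq 2$, but for a different estimator.

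In this paper, we avoid all of these tools by measuring the set of directions in which the curvature is too small. Its expected volume is exponentially small in $n$, by the bound for a fixed direction. On the other hand, one very flat direction forces this set to contain a whole ellipsoid. The volume of the ellipsoid depends on the empirical Hessian only through a \emph{determinant}, and unlike the largest eigenvalue, this determinant is controlled in one line by Hadamard's inequality. The argument does not need the curvature to be a quadratic form, so it applies to $p < 2$ directly.

As in \cite{EE23}, there are three cases: realizable problems, $p \in [2, \infty)$, and $p \in (1, 2)$. Section~\ref{sec:main_results} states the results and Section~\ref{sec:proofs} proves the two excess risk bounds. The appendices contain the routine differentiation of the risk and the realizable case. No result from the cited papers is used in the proofs.

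\textbf{Notation.} The coordinates of $X$ are $X^1, \dotsc, X^d$. As in \cite{EE23}, we assume throughout that $\Prob(\inp{v}{X} = 0) < 1$ for every $v \neq 0$. We write $\norm{\cdot}$ for the Euclidean norm, $\norm{v}_{A}^2 \defeq v^{T} A v$ for a positive semi-definite matrix $A$, and $\vol$ for Lebesgue measure. A subscript $i$ on a function of $(X, Y)$ denotes its value at $(X_i, Y_i)$.

\section{Main results}
\label{sec:main_results}

Section~\ref{subsec:constants} defines the quantities that enter the bounds. Section~\ref{subsec:background} recalls the results of \cite{EE23}, and Section~\ref{subsec:results} gives the versions that we prove.

\subsection{Norm equivalence and small ball constants}
\label{subsec:constants}

Define the residual and the weighted covariate vector
\begin{align*}
    \xi &\defeq \inp{\opt}{X} - Y, & Z &\defeq \abs{\xi}^{(p-2)/2} X,
\end{align*}
with the convention $0^0 = 1$. For $p < 2$, we will always have $\xi \neq 0$ almost surely. Outside the realizable case, the basic moment assumption is
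\begin{equation}
\label{eq:moments}
    \Exp[\abs{Y}^{p}] < \infty, \qquad \Exp[\abs{X^j}^{p}] < \infty, \qquad \Exp[\abs{\xi}^{2(p-2)} (X^j)^{4}] < \infty \qquad \text{for all } j.
\end{equation}
Under it, $\Exp[\lp'(\xi) X] = 0$ and the Hessian of the risk at $\opt$ is $H_p = \Exp[ZZ^{T}]$; see Appendix~\ref{sec:diff_risk}. This matrix is automatically invertible for $p \leq 2$. For $p > 2$, the bound of \cite{EE23} is expressed through $H_p^{-1}$, so it presupposes invertibility, and we make this explicit. We set
\begin{align*}
    V_p &\defeq \Exp\big[\norm{\lp'(\xi) X}_{H_p^{-1}}^{2}\big], &
    \sigma_p^2 &\defeq \sup_{v \neq 0} \frac{\Exp[\inp{v}{Z}^4]}{\norm{v}_{H_p}^4}, &
    c_p &\defeq \sup_{v \neq 0} \frac{\Exp[\abs{\inp{v}{X}}^p]^{1/p}}{\norm{v}_{H_p}}.
\end{align*}
The asymptotic rate of ERM is $V_p/(2n)$. For $p < 2$, we also need
\begin{align*}
    c_p^{*} &\defeq \Exp[\abs{\xi}^{2(p-2)}], & \tau_p &\defeq \Tr\big(H_p^{-1} \Exp[XX^{T}]\big).
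\end{align*}
The realizable case involves only the small ball constant $\rho \defeq \sup_{v \neq 0} \Prob(\inp{v}{X} = 0)$.

\subsection{Background}
\label{subsec:background}

In this notation, the main result of El Hanchi and Erdogdu reads as follows.

\begin{theorem}[Theorems 4 and 5 of \cite{EE23}]
\label{thm:source}
Let $\delta \in (0, 1]$, assume \eqref{eq:moments}, and let $n \geq 196 \sigma_p^2 (d + 2\log(4/\delta))$.
\begin{enumerate}
    \item If $p \in (2, \infty)$ and $H_p$ is invertible, then with probability at least $1 - \delta$,
    \begin{equation*}
        R_p(\erm) - R_p(\opt) \leq \frac{2048 p^2 V_p}{n\delta} + \left(\frac{512 p^4 c_p^2 V_p}{n\delta}\right)^{p/2}.
    \end{equation*}
    \item If $p \in (1, 2)$, $\xi \neq 0$ almost surely, $c_p^{*} < \infty$, and $\Exp[\norm{X}^2] < \infty$, then with probability at least $1 - \delta$,
    \begin{equation*}
        R_p(\erm) - R_p(\opt) \leq \frac{32768}{p-1} \frac{V_p}{n\delta} + \frac{1}{p-1} \left(\frac{2097152\, \sigma_p^{6-2p} \tau_p^{2-p} c_p^{*} V_p}{n\delta}\right)^{1/(p-1)}.
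    \end{equation*}
\end{enumerate}
\end{theorem}

For realizable problems, Theorem 3 of \cite{EE23} bounds the probability that ERM misses the target by $\binom{n}{d-1} \rho^{n-d+1}$, and gives sufficient sample sizes in three ranges of $\rho$.

\subsection{Results}
\label{subsec:results}

We begin with the realizable case, which is independent of the rest and is proved in Appendix~\ref{sec:realizable}.

\begin{theorem}
\label{thm:realizable}
Let $p \in (1, \infty)$ and $\delta \in (0, 1]$, and suppose that $Y = \inp{w^{*}}{X}$ for some $w^{*} \in \R^d$. Then $\rho < 1$, and for $n \geq d$,
\begin{equation*}
    \Prob(\erm \neq w^{*}) \leq \binom{n}{d-1} \rho^{n-d+1}.
\end{equation*}
Moreover, $\Prob(\erm \neq w^{*}) \leq \delta$ if
\begin{equation*}
    n \geq \frac{2(d + \log(1/\delta))}{1 - \rho}, \qquad \text{or if} \qquad \rho < e^{-1} \ \text{ and } \ n \geq 4\left(d + \frac{\log(1/\delta)}{\log(1/\rho)}\right).
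\end{equation*}
\end{theorem}

These two conditions cover all three ranges of \cite{EE23}, and save a factor $\log(1/(1-\rho))$ in front of $d$ when $\rho$ is close to $1$. We now state the excess risk bounds. Both hold for every $\delta \in (0, 1]$ as soon as
\begin{equation}
\label{eq:sample_size}
    n \geq 112 \sigma_p^2 (d + \log(4/\delta)).
\end{equation}

\begin{theorem}
\label{thm:pgeq2}
Let $p \in [2, \infty)$. Assume \eqref{eq:moments}, that $H_p$ is invertible, and \eqref{eq:sample_size}. With probability at least $1 - \delta$,
\begin{equation*}
    R_p(\erm) - R_p(\opt) \leq \frac{256 p^2 V_p}{n\delta} + \left(\frac{128 p^4 c_p^2 V_p}{n\delta}\right)^{p/2}.
\end{equation*}
\end{theorem}

\begin{theorem}
\label{thm:pleq2}
Let $p \in (1, 2)$. Assume that $\xi \neq 0$ almost surely, that $c_p^{*} < \infty$, and that \eqref{eq:moments} and \eqref{eq:sample_size} hold. Put $\kappa_p \defeq \sigma_p^{4-p} (c_p^{*})^{p/2}$. With probability at least $1 - \delta$,
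\begin{equation*}
    R_p(\erm) - R_p(\opt) \leq \frac{256}{p-1} \frac{V_p}{n\delta} + \frac{1}{p-1} \left(\frac{2048\, \kappa_p V_p}{n\delta}\right)^{1/(p-1)}.
\end{equation*}
If in addition $\Exp[\norm{X}^2] < \infty$, then
\begin{equation}
\label{eq:comparison}
    d^{2-p} \kappa_p \leq \sigma_p^{6-2p} \tau_p^{2-p} c_p^{*}.
\end{equation}
\end{theorem}

Theorems~\ref{thm:pgeq2} and~\ref{thm:pleq2} imply Theorem~\ref{thm:source}: they ask for fewer samples, and each term is at most its counterpart there. For $p < 2$, inequality \eqref{eq:comparison} shows that the constant inside the lower order term improves by a factor of at least $d^{2-p}$, and the bound no longer requires $X$ to have second moments.

\section{Proofs}
\label{sec:proofs}

Replacing $X$ by $H_p^{-1/2} X$ and $w$ by $H_p^{1/2} w$ changes neither the risks nor the constants in the bounds. We may therefore assume that $H_p = I$, so that for all $v \in \R^d$,
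\begin{equation}
\label{eq:isotropy}
    \Exp[\inp{v}{Z}^2] = \norm{v}^2, \qquad \Exp[\inp{v}{Z}^4] \leq \sigma_p^2 \norm{v}^4, \qquad \Exp[\norm{Z}^2] = d.
\end{equation}
We may also assume that $V_p < \infty$. We write $\Delta \defeq \erm - \opt$, $r \defeq \norm{\Delta}$, and $\eta \defeq V_p/(n\delta)$.

\subsection{Steps common to both theorems}
\label{subsec:common}

We start from the same reduction as \cite{LM16, EE23}. Let
\begin{equation*}
    D(s, t) \defeq \lp(s + t) - \lp(s) - \lp'(s) t
\end{equation*}
be the gap between the loss and its tangent. Since $\Exp[\lp'(\xi) X] = 0$, for every $v \in \R^d$,
\begin{equation}
\label{eq:excess}
    R_p(\opt + v) - R_p(\opt) = \Exp[D(\xi, \inp{v}{X})].
\end{equation}
For the same reason, $g \defeq n^{-1} \sum_{i} \lp'(\xi_i) X_i$ satisfies $\Exp[\norm{g}^2] = V_p/n$. By Markov's inequality, $\norm{g}^2 \leq 2\eta$ with probability at least $1 - \delta/2$. On this event, as $\erm$ minimizes $R_{p,n}$,
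\begin{equation}
\label{eq:basic}
    \frac{1}{n} \sum_{i=1}^{n} D(\xi_i, \inp{\Delta}{X_i}) = R_{p,n}(\erm) - R_{p,n}(\opt) - \inp{g}{\Delta} \leq \sqrt{2\eta}\, r.
\end{equation}
A lower bound on the left side of \eqref{eq:basic} will give a bound on $r$, which \eqref{eq:excess} then converts into a bound on the excess risk.

We first estimate $D$. Up to constants, the next lemma is due to \cite{AKPS19, AKPS22}. We prove it directly from Taylor's formula and the tangent line inequality familiar from iteratively reweighted least squares.

\begin{lemma}
\label{lem:scalar}
Let $s, t \in \R$, with $s \neq 0$ if $p < 2$, and put $a \defeq \abs{s}^{p-2} t^2$ and $b \defeq \abs{t}^p$. Then
\begin{align*}
    \frac{a}{2(p-1)} &\leq D(s, t) \leq 2a + p^p b && \text{if } p \in [2, \infty), \\
    \frac{\min\{a, b\}}{4} &\leq D(s, t) \leq \frac{a}{2(p-1)} && \text{if } p \in (1, 2).
\end{align*}
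\end{lemma}

\begin{proof}
For $p \geq 2$, the convex function $y \mapsto y^{p/2}$ lies above its tangent at $s^2$, so
\begin{equation*}
    \abs{s + t}^p \geq \abs{s}^p + \tfrac{p}{2} \abs{s}^{p-2} (2st + t^2), \qquad \text{that is,} \qquad D(s, t) \geq \frac{a}{2(p-1)}.
\end{equation*}
Taylor's formula, valid for all $p > 1$ because $\lp'$ is locally absolutely continuous, gives
\begin{equation*}
    D(s, t) = t^2 \int_0^1 (1 - y) \abs{s + yt}^{p-2} \, dy \leq \tfrac{1}{2} (\abs{s} + \abs{t})^{p-2} t^2 .
\end{equation*}
For $p < 2$ both inequalities are reversed, as $y^{p/2}$ is concave and $y^{p-2}$ is decreasing. To conclude for $p \geq 2$, use $\abs{s} + \abs{t} \leq \max\{\frac{p}{p-1} \abs{s}, p \abs{t}\}$ and $(\frac{p}{p-1})^{p-2} \leq e$. For $p < 2$, use $\abs{s} + \abs{t} \leq 2 \max\{\abs{s}, \abs{t}\}$ and $2^{p-2} \geq 1/2$.
\end{proof}

The following proposition is the main step, and the only place where uniformity over directions is established.

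\begin{proposition}
\label{prop:volume}
Assume \eqref{eq:sample_size} and \eqref{eq:isotropy}. For $v \in \R^d$, let $F(v)$ be a measurable real function of $(X, Y)$. Suppose that, almost surely,
\begin{equation}
\label{eq:lipschitz}
    F(0) = 0 \qquad \text{and} \qquad \abs{F(u) - F(v)} \leq \abs{\inp{u - v}{Z}} \quad \text{for all } u, v \in \R^d.
\end{equation}
Let $\eps > 0$ be such that $\Exp[F(v)^2] \geq \frac{3}{4} \norm{v}^2$ whenever $\norm{v} \leq 2\eps$. Then, with probability at least $1 - \delta/2$,
\begin{equation*}
    \frac{1}{n} \sum_{i=1}^{n} F_i(u)^2 \geq \frac{\eps^2}{4} \qquad \text{for all $u$ with } \norm{u} = \eps.
\end{equation*}
\end{proposition}

\begin{proof}
Write $N(v) \defeq (n^{-1} \sum_i F_i(v)^2)^{1/2}$ and $S \defeq n^{-1} \sum_i Z_i Z_i^{T}$. Let $B$ be the ball of radius $2\eps$ around the origin, and consider the random set of bad points
\begin{equation*}
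    A \defeq \{v \in B : N(v)^2 < \norm{v}^2/2\}.
\end{equation*}

\textbf{Step 1: the bad set is small on average.} Fix $v \in B \setminus \{0\}$. The variable $W \defeq F(v)^2/\norm{v}^2$ is nonnegative, $\Exp[W] \geq 3/4$, and $\Exp[W^2] \leq \sigma_p^2$ because $\abs{F(v)} \leq \abs{\inp{v}{Z}}$. Using $e^{-x} \leq 1 - x + x^2/2$ for $x \geq 0$ and taking $\lambda = 1/(4\sigma_p^2)$, we get
\begin{equation*}
    \Prob(v \in A) \leq \big(e^{\lambda/2} \Exp[e^{-\lambda W}]\big)^n \leq \exp\left(-\frac{n\lambda}{4} + \frac{n \lambda^2 \sigma_p^2}{2}\right) = e^{-n/(32\sigma_p^2)}.
\end{equation*}
By Fubini's theorem, $\Exp[\vol(A)] \leq e^{-n/(32\sigma_p^2)} \vol(B)$.

\textbf{Step 2: the determinant is small on average.} Let $M$ be the $n \times d$ matrix with rows $Z_i/\sqrt{n}$, so that $S = M^{T} M$. The determinant of a positive definite matrix is at most the product of its diagonal entries (Hadamard's inequality). By independence,
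\begin{equation*}
    \Exp[\det(I + S)] = \Exp[\det(I_n + M M^{T})] \leq \Exp\left[\prod_{i=1}^{n} \left(1 + \frac{\norm{Z_i}^2}{n}\right)\right] = \left(1 + \frac{d}{n}\right)^n \leq e^d.
\end{equation*}
Apply Markov's inequality at level $\delta/4$ to each of $\vol(A)$ and $\det(I + S)$. By \eqref{eq:sample_size}, with probability at least $1 - \delta/2$,
\begin{equation}
\label{eq:small_volume}
    \frac{\vol(A)}{\vol(B)} \sqrt{\det(I + S)} \leq \left(\frac{4}{\delta}\right)^{3/2} \exp\left(\frac{d}{2} - \frac{n}{32\sigma_p^2}\right) \leq e^{-3d} < 20^{-d}.
\end{equation}

\textbf{Step 3: one very bad point gives a bad ellipsoid.} Suppose that $\norm{u} = \eps$ and $N(u) < \eps/2$, and let $K \defeq \{h \in \R^d : \norm{h}_{I + S} \leq \eps/10\}$. For $h \in K$, both $\norm{h}$ and $\norm{h}_S$ are at most $\eps/10$. Thus $0.9\eps \leq \norm{u + h} \leq 1.1\eps$, and by \eqref{eq:lipschitz} and the triangle inequality in $\R^n$,
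\begin{equation*}
    N(u + h) \leq N(u) + \norm{h}_S < 0.6\eps \leq \tfrac{2}{3} \norm{u + h}.
\end{equation*}
Since $(2/3)^2 < 1/2$, this shows that $u + K \subset A$. But $\vol(K) = 20^{-d} \det(I + S)^{-1/2} \vol(B)$, so no such $u$ exists when \eqref{eq:small_volume} holds.
\end{proof}

Several ingredients of this proof have precedents. The pointwise bound in Step 1 is classical \cite{Mau03}. Integrating a pointwise bound over the parameter and applying Markov's inequality is also how the PAC-Bayesian arguments of \cite{AC11, Oli16, Mou22} begin. Rebrova and Tikhomirov \cite{RT18} and Livshyts \cite{Liv21} bypass the operator norm of a heavy-tailed matrix by building nets from parallelepipeds whose shape is adapted to the matrix and whose volume is not too small. The ellipsoid $K$ plays a similar role here, but no net is needed. Note that for linear $F$, Oliveira's theorem is more precise: it gives $1 - o(1)$ as $n \to \infty$ where we have $1/4$. A constant is all that Theorem~\ref{thm:source} requires.

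\subsection{Proof of Theorem \ref{thm:pgeq2}}

Apply Proposition~\ref{prop:volume} with $F(v) = \inp{v}{Z}$ and $\eps = 1$. With probability at least $1 - \delta$, its conclusion and \eqref{eq:basic} both hold. By homogeneity and the lower bound in Lemma~\ref{lem:scalar},
\begin{equation*}
    \frac{r^2}{8(p-1)} \leq \frac{1}{2(p-1)} \cdot \frac{1}{n} \sum_{i=1}^{n} \inp{\Delta}{Z_i}^2 \leq \sqrt{2\eta}\, r,
\end{equation*}
so $r^2 \leq 128 p^2 \eta$. By \eqref{eq:excess} and the upper bound in Lemma~\ref{lem:scalar},
\begin{equation*}
    R_p(\erm) - R_p(\opt) \leq 2r^2 + (p\, c_p r)^p \leq 256 p^2 \eta + (128 p^4 c_p^2 \eta)^{p/2},
\end{equation*}
which is the claim. \qed

\subsection{Proof of Theorem \ref{thm:pleq2}}

This time the lower bound in Lemma~\ref{lem:scalar} reads $D(\xi, \inp{v}{X}) \geq F(v)^2/4$, where
\begin{equation*}
    F(v) \defeq \min\big\{\abs{\inp{v}{Z}}, \abs{\inp{v}{X}}^{p/2}\big\}.
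\end{equation*}
We check that Proposition~\ref{prop:volume} applies to this $F$. For $m > 0$, the function $x \mapsto \min\{mx, x^{p/2}\}$ on $[0, \infty)$ is concave and increasing with slope $m$ at $0$, hence $m$-Lipschitz. Taking $m = \abs{\xi}^{(p-2)/2}$ gives \eqref{eq:lipschitz}. Next, $\min\{a, b\} \geq a - a^2/(4b)$ for $a, b > 0$, since $(a - 2b)^2 \geq 0$. Combining this with H\"older's inequality and \eqref{eq:isotropy},
\begin{align*}
    \norm{v}^2 - \Exp[F(v)^2] &\leq \tfrac{1}{4} \Exp\big[\abs{\xi}^{2(p-2)} \abs{\inp{v}{X}}^{4-p}\big] \\
    &\leq \tfrac{1}{4} \Exp\big[\abs{\xi}^{2(p-2)}\big]^{p/4} \Exp\big[\inp{v}{Z}^4\big]^{1 - p/4}
    \leq \tfrac{1}{4} \sqrt{\kappa_p}\, \norm{v}^{4-p}.
\end{align*}
Define $\eps$ by $\eps^{2-p} = 1/(2\sqrt{\kappa_p})$. For $\norm{v} \leq 2\eps$ we have $\sqrt{\kappa_p} \norm{v}^{2-p} \leq 1$, so the right side is at most $\norm{v}^2/4$, as required.

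With probability at least $1 - \delta$, the conclusion of Proposition~\ref{prop:volume} and \eqref{eq:basic} therefore both hold. As in \cite{EE23}, we pass from a sphere to $\Delta$ by rescaling. Write $\Delta = \lambda u$ with $\norm{u} = \eps$ and $\lambda = r/\eps$. The definition of $F$ gives $F(\lambda u)^2 \geq \min\{\lambda^2, \lambda^p\} F(u)^2$, so
\begin{equation*}
    \frac{1}{16} \min\left\{r^2, \frac{r^p}{2\sqrt{\kappa_p}}\right\} \leq \frac{1}{4n} \sum_{i=1}^{n} F_i(\Delta)^2 \leq \sqrt{2\eta}\, r.
\end{equation*}
Hence $r^2 \leq \max\{512 \eta, (2048 \kappa_p \eta)^{1/(p-1)}\}$. By \eqref{eq:excess} and the upper bound in Lemma~\ref{lem:scalar}, the excess risk is at most $r^2/[2(p-1)]$, which proves the stated bound.

It remains to verify \eqref{eq:comparison}. For each $j$, H\"older's inequality with exponents $(4, 4, 2)$ gives
\begin{equation*}
    1 = \Exp[(Z^j)^2]^2 = \Exp\big[Z^j \cdot \abs{\xi}^{(p-2)/2} \cdot X^j\big]^2 \leq \sigma_p \sqrt{c_p^{*}}\, \Exp[(X^j)^2].
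\end{equation*}
Summing over $j$ yields $d \leq \sigma_p \sqrt{c_p^{*}}\, \tau_p$. Raise this to the power $2 - p$ and multiply by $\kappa_p$. \qed

\appendix

\section{Differentiability of the risk}
\label{sec:diff_risk}

Assume \eqref{eq:moments}, and that $\xi \neq 0$ almost surely if $p < 2$. For $\norm{w} \leq C$, the gradient $\lp'(\inp{w}{X} - Y) X$ of the loss has norm at most $(C\norm{X} + \abs{Y})^{p-1} \norm{X}/(p-1)$, which is integrable by H\"older's inequality. We may thus differentiate $R_p$ under the expectation, and at its minimizer we find $\Exp[\lp'(\xi) X] = 0$.

The second derivative is needed only to identify $\Exp[ZZ^{T}]$ with the Hessian. The function $D(s, \cdot)$ is convex and nonnegative, so its tangent at $t$ gives
\begin{equation*}
    D(s, 2t) \geq t\,(\lp'(s + t) - \lp'(s)) = \abs{t} \cdot \abs{\lp'(s + t) - \lp'(s)}.
\end{equation*}
By the upper bounds in Lemma~\ref{lem:scalar}, for $0 < \norm{v} \leq 1$ the quotient
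\begin{equation*}
    \frac{\norm{(\lp'(\xi + \inp{v}{X}) - \lp'(\xi)) X - ZZ^{T} v}}{\norm{v}}
\end{equation*}
is therefore at most a constant, depending only on $p$, times the integrable variable $\norm{Z}^2 + \norm{X}^p$. It tends to $0$ almost surely as $v \to 0$, because $\lp''(\xi) = \abs{\xi}^{p-2}$ exists almost surely. Dominated convergence gives $\nabla^2 R_p(\opt) = \Exp[ZZ^{T}]$.

\section{Proof of Theorem \ref{thm:realizable}}
\label{sec:realizable}

The support of $X$ contains a basis of $\R^d$. By continuity of the determinant, its elements have neighbourhoods $U_1, \dotsc, U_d$ such that any choice of one point from each is again a basis. Every hyperplane through the origin then misses some $U_j$, so $\rho \leq 1 - \min_j \Prob(X \in U_j) < 1$.

Let $L_i \defeq \Span\{X_1, \dotsc, X_i\}$, with $L_0 \defeq \{0\}$, and call the index $i$ \emph{idle} if $L_{i-1} \neq \R^d$ and $X_i \in L_{i-1}$. Given $X_1, \dotsc, X_{i-1}$, this has probability at most $\rho$. Hence any $k$ fixed indices are all idle with probability at most $\rho^k$, and the number $J$ of idle indices satisfies $\Exp[2^J] \leq (1 + \rho)^n$.

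Since $R_{p,n}(\erm) \leq R_{p,n}(w^{*}) = 0$, the vector $\erm - w^{*}$ is orthogonal to $L_n$. If it is nonzero, then the dimension of $L_i$ increases at most $d - 1$ times, so $J \geq n - d + 1$. A union bound over sets of $n - d + 1$ indices proves the first inequality. Markov's inequality for $2^J$ gives instead
\begin{equation*}
    \Prob(\erm \neq w^{*}) \leq 2^{d-1} \left(\frac{1 + \rho}{2}\right)^n \leq \exp\left(d - \frac{n(1 - \rho)}{2}\right),
\end{equation*}
which is at most $\delta$ under the first condition on $n$. If $0 < \rho < e^{-1}$, then $\binom{n}{d-1} \leq 2^n \leq \rho^{-3n/4}$, so $\Prob(\erm \neq w^{*}) \leq \rho^{n/4 - d}$, which is at most $\delta$ under the second condition. If $\rho = 0$, the probability vanishes for all $n \geq d$. \qed

\end{document}
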